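\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{Syntactic complexity of unambiguous finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider semigroups of $n\times n$ zero-one matrices under ordinary multiplication, which are the transition semigroups of unambiguous finite automata.
We prove that, for all sufficiently large $n$, the largest of them has exactly
$\max_{a+b=n}(2^b+a)^a((b+1)^b+ab)$ elements, and that this number is the syntactic complexity of the languages accepted by $n$-state unambiguous automata.
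The largest semigroup is unique up to renaming the states and transposition, and it requires exactly $b+7$ letters, where $b$ is the optimal parameter.
We also show that for strongly connected complete unambiguous automata the maximum drops from $2^{n^2/4+o(n^2)}$ to $3^{n^2/12+o(n^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{syntactic complexity} of a regular language is the number of elements of its syntactic semigroup~\cite{BrYe}.
For a language accepted by a deterministic automaton with $n$ states it is at most $n^n$, and for a nondeterministic automaton it is at most $2^{n^2}$.
Both bounds are attained (see~\cite{HoKo,FlKu}), and exact values are also known for several subclasses of deterministic automata (e.g.,~\cite{BrSz,SzWi}).

Between these two models lie the \emph{unambiguous} finite automata (UFAs), in which each word has at most one accepting path.
Their transition semigroups are the semigroups of zero-one matrices under ordinary integer multiplication, also known as unambiguous monoids of relations.
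They are the basic algebraic tool in the theory of variable-length codes, where maximal codes correspond to strongly connected \emph{complete} UFAs, that is, those in which no word has the zero matrix~\cite{BPR}.
We ask how large such a semigroup can be.

The closest earlier work is that of Kiefer and Ryzhikov~\cite{KiRy}, who study finite irreducible semigroups of rational matrices as a generalization of the transition monoids of UFAs.
They bound the size by $3^{n^2}$ in general and by $2^{n^2}$ in the aperiodic case (see also Steinberg~\cite{St}), and give examples with $3^{\lfloor n^2/4\rfloor}$ and $2^{\lfloor n^2/4\rfloor}$ elements, respectively.
They also construct examples over $\{-1,0,1\}$ that have $2^{\Omega(n^2)}$ elements and avoid the zero matrix.

For zero-one matrices, the lower bound $2^{\lfloor n^2/4\rfloor}$ is obtained by filling one off-diagonal block arbitrarily.
Indzhev and Kiefer~\cite{InKi} proved that the number of cliques of a graph times the number of its independent sets is at most $(n+1)2^n$.
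Applied to rows and columns, this gives the upper bound $((n+1)2^n)^{n/2}$.
To our knowledge, even the coefficient of $n^2$ in the exponent has not been determined.

All logarithms are binary, except for $\ln$. Let
\[
g(a,b)=(2^b+a)^a\bigl((b+1)^b+ab\bigr),\qquad w(n)=\max_{1\le b\le n}g(n-b,b).
\]
We obtain the following results.
\begin{enumerate}
\item For every $n$, a semigroup of $n\times n$ zero-one matrices has at most $2^{(n/2+\log((n+3)/2))^2}$ elements.
For all sufficiently large $n$, the maximum is exactly
\[
w(n)=2^{\frac{n^2}{4}+\frac n2\log\frac n2+O(\log^2 n)},
\]
and this is also the syntactic complexity of $n$-state UFAs.
\item For large $n$, the optimal $b$ is unique, and so is the largest semigroup, up to renaming the states and transposition.
\item For large $n$, meeting the bound takes exactly $b+7=n/2+\frac12\log n+O(1)$ letters.
Five letters give $w(n)2^{-o(n)}$, and two letters already give more than $2^{n^2/4}$.
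\item For strongly connected complete UFAs, the maximum is $3^{n^2/12+O(n^{3/2}\log n)}$.
\end{enumerate}
Thus the growth rate is determined in both settings, and in the unrestricted setting the problem is solved exactly for all but finitely many $n$.

\section{Preliminaries}

Let $Q$ be a set of $n$ states.
Matrices are indexed by $Q\times Q$ and multiplied over the integers.
We identify a subset of $Q$ with its characteristic vector, and write $e_q$ for the vector of $\{q\}$.
So the rows of a zero-one matrix $M$ are subsets of $Q$, and for $X\subseteq Q$ the vector $XM$ is the sum of the rows indexed by $X$.

A semigroup of matrices is \emph{unambiguous} if it consists of zero-one matrices.
It is \emph{transitive} if for all $p,q\in Q$ one of its matrices has a nonzero entry at $(p,q)$, and \emph{complete} if it does not contain the zero matrix.
Every finite transitive semigroup of nonnegative integer matrices is unambiguous: an entry larger than $1$ would yield a diagonal entry larger than $1$, and hence an element of infinite order.
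Our bounds therefore apply to these semigroups too.

For an automaton and a word $u$, the matrix $\mu(u)$ counts the paths labelled by $u$ between each two states.
The matrices of the non-empty words form the \emph{transition semigroup}.
In a UFA we always delete the transitions that lie on no accepting path.
Its transition semigroup is then unambiguous, and the syntactic semigroup of its language is a quotient of it.
Conversely, generators of an unambiguous semigroup, together with one initial and one final state, define a UFA.

\begin{lemma}\label{lem:faithful}
Consider a UFA with transition semigroup $S$, one initial state $p$, and one final state $q$.
If the $p$-th rows of the matrices of $S$ span $\mathbb Q^n$, and so do their $q$-th columns, then the syntactic semigroup of the accepted language is isomorphic to $S$.
\end{lemma}
\begin{proof}
If $u$ and $v$ are syntactically equivalent, then the $(p,q)$ entry of $M(\mu(u)-\mu(v))M'$ is zero for all $M,M'\in S$.
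By the spanning assumptions, $\mu(u)=\mu(v)$.
\end{proof}

Graphs are simple, and $\overline G$ is the complement of $G$.
The empty set and the singletons count as cliques.
The \emph{clique polynomial} of $G$ is $P_G(z)=\sum_T z^{|T|}$, where $T$ ranges over all cliques.
For a set $X$ of vertices, $P_X$ is the clique polynomial of the subgraph induced by $X$.

A \emph{greedy partition} of $X$ is a partition $D_1,\dots,D_m$ in which each $D_j$ is a largest clique in $X\setminus(D_1\cup\dots\cup D_{j-1})$.
The sizes of its parts are non-increasing, and its singleton parts together form an independent set.
Having fixed such a partition, we write $\Lambda_X=\prod_j(|D_j|+1)$.

\subsection{Unambiguous semigroups and graphs}

Two distinct states \emph{collide} in an unambiguous semigroup $S$ if they belong to a common row of a matrix of $S$.
The colliding pairs are the edges of the \emph{collision graph} of $S$.
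This adapts the colliding pairs used for suffix-free and bifix-free languages in~\cite{BrSz,SzWi}; essentially the same graph is associated with a UFA in~\cite{InKi}.

For a graph $G$ on $Q$, let
\[
\bS(G)=\{M\in\{0,1\}^{Q\times Q}\mid DM\text{ is a clique for every clique }D\}.
\]
In other words, the rows indexed by a clique must be pairwise disjoint, and their union must be a clique.
We say that distinct positions $(p,q)$ and $(p',q')$ \emph{conflict} if $p,p'$ are equal or adjacent, and $q,q'$ are equal or non-adjacent.
Then $M\in\bS(G)$ if and only if no two ones of $M$ conflict.
Hence $\bS(G)$ is the family of independent sets of the strong product of $G$ and $\overline G$.

\begin{lemma}\label{lem:graph}
The following hold.
\begin{enumerate}
\item $\bS(G)$ is an unambiguous monoid that contains every matrix with a single one.
\item $\bS(\overline G)$ consists of the transposes of the matrices of $\bS(G)$.
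\item An unambiguous semigroup with collision graph $G$ is contained in $\bS(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M,M'\in\bS(G)$ and $D$ is a clique, then $(DM)M'$ is a clique.
Taking singletons for $D$ shows in particular that $MM'$ is a zero-one matrix. The rest of (1) is clear.
Item (2) holds because transposition exchanges the roles of $G$ and $\overline G$ in the definition of a conflict.

For (3), let a matrix $M$ of the semigroup have ones at distinct positions $(p,q)$ and $(p',q')$.
If $p=p'$, then $q$ and $q'$ collide.
If $p$ and $p'$ collide, they lie in a row $X$ of some matrix $M'$ of the semigroup.
Then $XM$ is a row of $M'M$, so it is a zero-one vector, and $XM\ge e_q+e_{q'}$.
Thus $q$ and $q'$ are distinct and collide.
\end{proof}

The two semigroups below provide our lower bounds.

\subsubsection{Semigroup $\bW(a,b)$.}

Let $Q=I\cup K$, where $|I|=a$, $|K|=b\ge1$, and $a+b=n$.
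Let $G(a,b)$ be the graph in which $K$ is a clique and the states of $I$ are isolated.
It is also the graph used for the lower bound in~\cite{InKi}.
We put $\bW(a,b)=\bS(G(a,b))$.

In a matrix of $\bW(a,b)$, each \emph{$I$-row} (a row indexed by a state of $I$) is any subset of $K$ or any singleton of $I$.
Independently of that, the $K$-rows are of one of two types:
\begin{description}
\item[Type 1] they are pairwise disjoint subsets of $K$;
\item[Type 2] one of them is a singleton of $I$, and the others are empty.
\end{description}
There are $(b+1)^b$ choices of Type~1 and $ab$ choices of Type~2.
Together with Lemmas~\ref{lem:faithful} and~\ref{lem:graph}(1), this gives:

\begin{proposition}\label{pro:W}
We have $|\bW(a,b)|=g(a,b)$, and $\bW(a,b)$ is the syntactic semigroup of a language accepted by an $n$-state UFA.
\end{proposition}

Multiplying on the left by a matrix is an operation on rows, and we specify matrices in this way.
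Fix distinct $i_1,i_2\in I$ and distinct $k_1,k_2\in K$.
The following operations are matrices of $\bW(a,b)$; rows that are not mentioned stay unchanged.
\begin{itemize}
\item $\mathit{write}_t$, for $0\le t\le b$, replaces row $i_1$ by the union of the rows indexed by a fixed $t$-element subset of $K$.
\item $\mathit{copy}$ replaces row $i_1$ by row $i_2$.
\item $\mathit{erase}$ empties row $k_1$.
\item $\mathit{merge}$ adds row $k_1$ to row $k_2$ and empties row $k_1$.
\item $\mathit{exchange}$ simultaneously replaces row $k_1$ by row $i_1$, replaces row $i_1$ by the union of all $K$-rows, and empties the other $K$-rows.
\end{itemize}

\begin{proposition}\label{pro:gen}
If $5\le a<b$, then $\bW(a,b)$ is generated by $b+7$ matrices.
\end{proposition}
\begin{proof}
First we generate $\Sym(I)\times\Sym(K)$ by two elements.
Choose generators $\tau_I,\sigma_I$ of $\Sym(I)$ and $\tau_K,\sigma_K$ of $\Sym(K)$, where each $\tau$ is odd and each $\sigma$ is even.
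The subgroup generated by $(\tau_I,\sigma_K)$ and $(\sigma_I,\tau_K)$ projects onto both factors, whose only non-trivial common quotient has order $2$.
By Goursat's lemma, if the subgroup were proper, it would consist of pairs of equal sign, which is not the case.

Add the $b+5$ operations listed above.
After conjugation by permutations, they can be applied at any indices.
We start from the identity matrix.

To obtain a matrix of Type~1, we first produce those $I$-rows that are singletons of $I$.
This is possible because $\mathit{copy}$ and $\Sym(I)$ generate all transformations of $I$.
The remaining $I$-rows are then produced by $\mathit{write}$, as the $K$-rows are still the singletons of $K$.
Finally, erasing, merging, and permuting give the required $K$-rows.

Now let $M$ be of Type~2, with row $k\in K$ equal to $\{j\}$, where $j\in I$.
If some $I$-row $i$ of $M$ is a subset of $K$, then swapping rows $i$ and $k$ gives a matrix of Type~1, from which $\mathit{exchange}$ produces $M$.
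Otherwise all $I$-rows are singletons of $I$, so some $I$-row $i$ equals either $\{j\}$ or another $I$-row.
We produce $M$ with row $i$ emptied, as above, and restore that row by $\mathit{write}_1$ or $\mathit{copy}$.
\end{proof}

\begin{proposition}\label{pro:genlow}
If $5\le a<b$, then every generating set of $\bW(a,b)$ has at least $b+7$ elements.
\end{proposition}
\begin{proof}
The matrices of rank $n$ in $\bW(a,b)$ form the non-cyclic group $\Sym(I)\times\Sym(K)$, so two generators have rank $n$.
The matrices of Type~1 form a proper submonoid, so some generator is of Type~2, and its rank is at most $a+1<n-1$.

Write a matrix $M$ of rank $n-1$ as a product of generators.
The first singular factor has rank $n-1$, and its left kernel is that of $M$, up to the action of $\Sym(I)\times\Sym(K)$.
The same holds for the last singular factor and the right kernel.

The left kernels of $\mathit{copy}$ and $\mathit{write}_t$ are spanned by $e_{i_1}-e_{i_2}$ and by $e_{i_1}-\sum_{k\in X}e_k$ with $|X|=t$.
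These $b+2$ lines are pairwise inequivalent.
So there are $b+2$ generators of rank $n-1$ whose left kernels are not supported in $K$.

The right kernels of $\mathit{erase}$ and $\mathit{merge}$ are spanned by $e_{k_1}$ and $e_{k_1}-e_{k_2}$.
So there are two generators of rank $n-1$ whose right kernels are supported in $K$.
Each of them is of Type~1 and has a singular $K\times K$ block.
The rows of that block are disjoint, so one of them is empty, and the left kernel is supported in $K$.
Hence these two generators are new, and the total is $2+1+(b+2)+2$.
\end{proof}

Large subsemigroups need only a few generators.
Two-generated semigroups of binary relations with $2^{(1/4+o(1))n^2}$ elements go back to Kim and Roush~\cite{KiRo} (see also~\cite{FlKu}).
In (1) below we obtain unambiguous ones, using two cycles of coprime lengths as in~\cite{HoKo}.

\begin{proposition}\label{pro:small}
For large $n$, there are languages accepted by $n$-state UFAs that have:
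\begin{enumerate}
\item two letters and syntactic complexity at least $2^{n^2/4+(n/4)\log n-O(n)}$;
\item five letters and syntactic complexity at least $g(a,b)2^{-O(\sqrt n\log^{3/2}n)}$, for any prescribed $a+b=n$ with $n/3\le a<b$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use subsemigroups of $\bW(a,b)$.
Let $h=\lfloor b/2\rfloor$, so $\binom bh\ge 2^b/(2\sqrt b)$.

(1) Choose coprime $a<b$ with $a+b=n$ and $b-a\le4$.
The first letter rotates both $I$ and $K$, so its powers rotate them independently.
The second letter performs $\mathit{write}_h$ and then swaps two consecutive $K$-rows.
With these letters we can permute the $K$-rows arbitrarily while changing no $I$-row other than $i_1$.
We can therefore write any $h$-subset of $K$ into row $i_1$, and then rotate $I$ by one step.
We do this $a-1$ times, and finally permute the $K$-rows arbitrarily.
No stored row returns to position $i_1$, so we get at least $\binom bh^{a-1}b!$ matrices, which is the stated bound.

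(2) Let $\delta=\lceil\sqrt{b\ln b}\,\rceil$ and reserve $2\delta+1$ of the $I$-rows.
The letters are two generators of $\Sym(I)\times\Sym(K)$, $\mathit{merge}$, $\mathit{write}_h$, and a letter that replaces the reserved rows by unions of $h-\delta,\dots,h+\delta$ of the $K$-rows, respectively.
Using this last letter and permutations, we can store in each non-reserved $I$-row any subset of $K$ whose size is in this range.
By Hoeffding's inequality there are at least $(1-2b^{-2})2^b$ such subsets.
We then fill the reserved rows with arbitrary $h$-subsets, and turn the $K$-rows into any of the $b^b$ ordered partitions of $K$ with empty parts allowed.
This gives at least $2^{ab}(1-2b^{-2})^a(2\sqrt b)^{-2\delta-1}b^b$ matrices, and $g(a,b)=O(2^{ab}b^b)$.

In both cases let $i_1$ be initial and $k_1$ final.
The possible rows $i_1$ include all singletons of $I$ and all $h$-subsets of $K$.
The possible columns $k_1$ include all singletons of $K$ and, for each $i\in I$, a set $\{i,k\}$ with $k\in K$.
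Hence Lemma~\ref{lem:faithful} applies.
\end{proof}

\subsubsection{Semigroup $\bV(t,b)$.}

Let $t\ge1$, $b\ge3$, and $n=3t+b$.
Divide $Q$ into $t$ \emph{blocks} of size $3$ and one block of size $b$.
Let $\bV(t,b)$ consist of the zero-one matrices $M$ such that $DM$ is a block for every block $D$.

\begin{proposition}\label{pro:V}
$\bV(t,b)$ is a transitive complete unambiguous monoid with $(3^b+27t)^t(b^b+tb^3)$ elements, and it is the syntactic semigroup of a language accepted by a strongly connected complete $n$-state UFA.
For $t=\lfloor n/6\rfloor$ it has at least $3^{n^2/12}$ elements.
\end{proposition}
\begin{proof}
Closure under products and completeness follow from the definition.
The rows indexed by a block $D$ can partition a block $D'$ in $|D|^{|D'|}$ ways, which gives the cardinality.

For $p\in D$ and $q\in D'$, put $q$ in row $p$, put $D'\setminus\{q\}$ in another row of $D$, and send all other blocks to blocks different from $D'$.
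The resulting matrix has row $p$ equal to $\{q\}$ and column $q$ equal to $\{p\}$.
So the monoid is transitive and Lemma~\ref{lem:faithful} applies.
Finally, for $t=\lfloor n/6\rfloor$ we have $tb\ge n^2/12-3$ and $b^b\ge3^3$.
\end{proof}

\section{Upper bound on the size of unambiguous semigroups}

By Lemma~\ref{lem:graph}, it is enough to bound $|\bS(G)|$ for graphs $G$ on $Q$.
We write $P=P_G$, and $c=P(1)$ for the number of cliques.

Our main tool is the next lemma.
Bounding the rows of each clique separately would give its conclusion with $y=|K|$.
An injection shows that edges between the cliques allow a smaller $y$.

\begin{lemma}\label{lem:weights}
Let $K,D_1,\dots,D_m$ be a partition of $Q$ into non-empty cliques.
Define the \emph{weight} of $k\in K$ as the product of $1/(|D_j|+1)$ over all $j$ such that $k$ is adjacent to every vertex of $D_j$.
Let $y$ be the sum of the weights. Then
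\[
|\bS(G)|\le P(y)\prod_{j=1}^m P(|D_j|).
\]
\end{lemma}
\begin{proof}
A \emph{$D$-labelled clique} is a clique with a map from its vertices to $D$; there are $P(|D|)$ of them.
If $D$ is a clique and $M\in\bS(G)$, then the rows of $M$ indexed by $D$ are described by a $D$-labelled clique, in which each vertex is labelled by the row containing it.

Fix the $K$-labelled clique $T$ of $M$.
Let $X_j$ be the set of vertices of $T$ whose labels are adjacent to every vertex of $D_j$.
These labels together with $D_j$ form a clique.
Hence the $D_j$-labelled clique $Y$ of $M$ is disjoint from $X_j$, and $Y\cup X_j$ is a clique.

For each vertex of $X_j$, we may either leave it out or add it to $Y$ with any of the $|D_j|$ labels.
The result is a $D_j$-labelled clique, from which both $Y$ and these choices can be recovered.
So there are at most $P(|D_j|)(|D_j|+1)^{-|X_j|}$ possibilities for $Y$.

Multiplying over $j$, the number of matrices with the given $T$ is at most $\prod_jP(|D_j|)$ times the product of the weights of the labels of the vertices of $T$.
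The sum of the latter products over all $K$-labelled cliques is $P(y)$.
\end{proof}

The next estimate is of a type familiar for down-closed families of sets.

\begin{lemma}\label{lem:power}
For every graph $H$ and real $z\ge1$, we have $P_H(z)\le P_H(1)^{\log(1+z)}$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices; the graph with no vertices is trivial.
Let $\rho=\log(1+z)\ge1$ and choose a vertex.
Let $s$ be the number of cliques avoiding it, and let $s'\le s$ be the number of cliques in its neighbourhood.
Then $P_H(1)=s+s'$, and $P_H(z)\le s^\rho+z{s'}^\rho$ by induction.
By convexity, $(s+s')^\rho-s^\rho\ge(2s')^\rho-{s'}^\rho=z{s'}^\rho$.
\end{proof}

We call $\Lambda$ \emph{admissible} if $\Lambda=(1+y')\prod_j(|D_j|+1)$ for some partition as in Lemma~\ref{lem:weights} and some $y'\ge\max\{y,1\}$.
By the two lemmas, every admissible $\Lambda$ satisfies
\begin{equation}\label{eq:adm}
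\log|\bS(G)|\le\log c\cdot\log\Lambda\le\tfrac14\log^2(c\Lambda).
\end{equation}

To estimate $c$, we use a weighted form of the greedy argument for the Tur\'an--Zykov bound on the number of cliques.
Let $K$ be a largest clique of a graph $H$, and let $R$ be the set of the remaining vertices.
For a clique $T\subseteq R$, let $d(T)$ be the number of vertices of $K$ that are non-adjacent to some vertex of $T$.
The other vertices of $K$ form a clique with $T$, so $d(T)\ge|T|$. Therefore
\begin{equation}\label{eq:peel}
P_H(z)=\sum_{T}z^{|T|}(1+z)^{|K|-d(T)}\le(1+z)^{|K|}P_R\Bigl(\frac z{1+z}\Bigr)\qquad(z>0).
\end{equation}

\begin{lemma}\label{lem:greedy}
If a greedy partition of $X$ has $m$ parts, then
\[
\Lambda_X\,P_X(1/2)\le 2^{|X|}(m+2)(15/16)^{|X|-m}.
\]
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_m$ be the sizes of the parts, and let $\rho_j=(j+2)/(2j+2)$.
Applying~\eqref{eq:peel} with $z=1/2,1/3,\dots$ gives $P_X(1/2)\le\prod_j(2\rho_j)^{b_j}$.
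Since $\prod_j2\rho_j=(m+2)/2$, we get
\[
2^{-|X|}\Lambda_XP_X(1/2)\le\frac{m+2}2\prod_{j=1}^m\frac{b_j+1}2\rho_j^{\,b_j-1}.
\]
For $j\ge3$ we have $\rho_j\le5/8$ and $(b_j+1)/2\le(3/2)^{b_j-1}$, so the $j$-th factor is at most $(15/16)^{b_j-1}$.
For $j\le2$ we have $\rho_j\le\frac{15}{16}\cdot\frac45$, and $\frac{t+1}2(4/5)^{t-1}\le32/25$ for all integers $t\ge1$.
So the $j$-th factor is at most $\frac{32}{25}(15/16)^{b_j-1}$.
As $(32/25)^2<2$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:all}
For every $n\ge1$, an unambiguous semigroup on $n$ states has at most $2^{(n/2+\log((n+3)/2))^2}$ elements.
\end{theorem}
\begin{proof}
Let $K$ be a largest clique of the collision graph, $b=|K|$, and $R=Q\setminus K$.
Take a greedy partition of $R$, with $m$ parts.
The number $\Lambda=(b+1)\Lambda_R$ is admissible, and $c\le2^bP_R(1/2)$ by~\eqref{eq:peel}.
Lemma~\ref{lem:greedy} and $b+m\le n$ give
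\begin{equation}\label{eq:rough}
c\Lambda\le2^n(b+1)(m+2)\Bigl(\frac{15}{16}\Bigr)^{|R|-m}\le2^n\Bigl(\frac{n+3}2\Bigr)^2\Bigl(\frac{15}{16}\Bigr)^{|R|-m}.
\end{equation}
Now apply~\eqref{eq:adm}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large.
If $|\bS(G)|\ge w(n)$, then $G$ or $\overline G$ is isomorphic to $G(a,b)$ for some $a+b=n$.
Consequently, $w(n)$ is both the maximum size of an unambiguous semigroup on $n$ states and the maximum syntactic complexity of a language accepted by an $n$-state UFA.
\end{theorem}
\begin{proof}
The second statement follows from the first, Lemma~\ref{lem:graph}, and Proposition~\ref{pro:W}.
So assume that $|\bS(G)|\ge w(n)$.
By Lemma~\ref{lem:graph}(2), $\overline G$ satisfies the same assumption.
All asymptotic estimates below are uniform in $G$.

Let $\ell=\log(n/2)$, and let $b_0$ be an integer nearest to $(n+\ell)/2$.
Since $b_0+1\ge n/2$,
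\[
\log w(n)\ge b_0\bigl(n-b_0+\log(b_0+1)\bigr)\ge b_0(n+\ell-b_0)\ge\tfrac14\bigl((n+\ell)^2-1\bigr).
\]
By~\eqref{eq:adm}, every admissible $\Lambda$ satisfies $\log(c\Lambda)\ge n+\ell-1/n$, and so
\begin{equation}\label{eq:test}
c\Lambda\ge2^n(n/2-1).
\end{equation}

Let $K$ be a largest clique and $I$ a largest independent set.
Put $b=|K|$, $R=Q\setminus K$, and $a=|R|$.
Let $\theta=30\log n$, and let $N$ be the set of vertices of $R$ that have at most $\theta$ non-neighbours in $K$.
We first establish four properties.

\begin{enumerate}
\item[(a)] $|Q\setminus(K\cup I)|\le23\log n$.

\noindent\textit{Proof}: Take the greedy partition of $R$ from the proof of Theorem~\ref{thm:all}.
Comparing~\eqref{eq:rough} with~\eqref{eq:test} gives $(16/15)^{a-m}\le n$, so $a-m\le11\log n$.
The parts that are not singletons cover at most $2(a-m)$ vertices, and the singletons form an independent set.
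Thus $|I|\ge a-22\log n$, while $|K\cap I|\le1$.

\item[(b)] Both $|K|$ and $|I|$ are $n/2+o(n)$.

\noindent\textit{Proof}: Let $u=\log c$ and $\lambda=\log\Lambda$, with $\Lambda$ as in~\eqref{eq:rough}.
Then $u\lambda\ge\log w(n)\ge n^2/4$ and $u+\lambda\le n+2\log n$.
Hence $(u-\lambda)^2=O(n\log n)$, and $|K|\le u=n/2+o(n)$.
Applying this to $\overline G$ gives the same upper bound for $|I|$.
The lower bounds now follow from (a).

\item[(c)] After replacing $G$ by $\overline G$ if necessary, $|N|\le83\log n$.

\noindent\textit{Proof}: Let $X=N\cap I$, and let $Y$ be the set of vertices of $K\setminus I$ with at most $\theta$ neighbours in $I$.
Between $X$ and $Y$ there are at most $\theta|X|$ non-edges and at most $\theta|Y|$ edges.
So $|X||Y|\le\theta(|X|+|Y|)$, and $\min\{|X|,|Y|\}\le2\theta$.
Complementation exchanges $K$ with $I$ and $X$ with $Y$, and preserves (a) and (b).
We may thus assume that $|X|\le2\theta$, and then (a) gives the claim.

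\item[(d)] $c\le2^bP_N(1/2)(1+n^{-5})$.

\noindent\textit{Proof}: By~\eqref{eq:peel}, $c=2^b\sum_T2^{-d(T)}$, where $T$ ranges over the cliques in $R$.
The cliques contained in $N$ contribute at most $P_N(1/2)$ to the sum, and $P_N(1/2)\ge1$.
Each other clique has $d(T)>\theta$.
A clique contains at most one vertex of $I$, so by (a) there are at most $(n+1)n^{23}\le n^{25}$ cliques in $R$.
Hence the other cliques contribute at most $n^{25}2^{-\theta}=n^{-5}$.
\end{enumerate}

If some edge meets $R$, then one of the following three cases holds.
We show that each is impossible.

\textbf{Case 1}: $N\neq\emptyset$.\\
Partition $R$ into the parts of a greedy partition of $N$ and the singletons of $R\setminus N$.
All but at most $\theta|N|$ vertices of $K$ are adjacent to every vertex of $N$, and these have weight at most $1/\Lambda_N$.
So we can take $y'=b/\Lambda_N+\theta|N|$, and
\[
\Lambda=\bigl(b+(1+\theta|N|)\Lambda_N\bigr)2^{a-|N|}
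\]
is admissible.
We have $P_N(1/2)\le(3/2)^{|N|}$, and $\Lambda_NP_N(1/2)\le2^{|N|}(|N|+2)$ by Lemma~\ref{lem:greedy}.
Therefore, by (b)--(d),
\[
2^{-n}c\Lambda\le(1+n^{-5})\Bigl((3/4)^{|N|}\,b+(1+\theta|N|)(|N|+2)\Bigr)\le\tfrac38n+o(n).
\]
This contradicts~\eqref{eq:test}.

\textbf{Case 2}: $N=\emptyset$, and $R$ contains an edge.\\
Partition $R$ into this edge and singletons, and take $y'=b$.
Then $\Lambda=3(b+1)2^{a-2}$ is admissible.
By (b) and (d),
\[
2^{-n}c\Lambda\le\tfrac34(b+1)(1+n^{-5})=\tfrac38n+o(n),
\]
which again contradicts~\eqref{eq:test}.

\textbf{Case 3}: $N=\emptyset$, $R$ is independent, and there is an edge between $K$ and $R$.\\
Partition $R$ into singletons.
Some vertex of $K$ has weight at most $1/2$, so Lemma~\ref{lem:weights} gives $|\bS(G)|\le c^aP(b-1/2)$.
By (d), $c^a\le(1+o(1))2^{ab}$.
The non-empty cliques in $R$ are singletons $T$ with $d(T)>\theta$, so the equality in~\eqref{eq:peel} gives
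\[
P(b-1/2)\le(b+1/2)^b(1+n^22^{-\theta}).
\]
Hence
\[
|\bS(G)|\le(1+o(1))2^{ab}(b+1/2)^b=(e^{-1/2}+o(1))2^{ab}(b+1)^b<g(a,b)\le w(n),
\]
contrary to the assumption.

Thus no edge meets $R$, and $G$ is isomorphic to $G(a,b)$.
\end{proof}

\section{Uniqueness of the largest semigroup}

It remains to compare the semigroups $\bW(a,b)$ with one another.

\begin{theorem}\label{thm:unique}
For all sufficiently large $n$, exactly one $b$ satisfies $g(n-b,b)=w(n)$, and $b=n/2+\frac12\log n+O(1)$.
Up to renaming the states, the only unambiguous semigroups with $w(n)$ elements are $\bW(n-b,b)$ and its transpose.
Moreover,
\[
\log w(n)=\frac{n^2}4+\frac n2\log\frac n2+O(\log^2n).
\]
\end{theorem}
\begin{proof}
By Property (b) in the proof of Theorem~\ref{thm:main}, every optimal $b$ is $n/2+o(n)$.
Uniformly for $n/4\le b\le3n/4$ and $a=n-b$, we have $g(a,b)=(1+o(1))2^{ab}(b+1)^b$, and so
\[
r(b):=\frac{g(a-1,b+1)}{g(a,b)}=(1+o(1))\,e\,(b+1)\,2^{n-2b-1}.
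\]
Thus $r(b+1)/r(b)=1/4+o(1)$, and $r$ is strictly decreasing in this range.
An optimal $b$ satisfies $r(b-1)\ge1\ge r(b)$.
This gives $b=n/2+\frac12\log n+O(1)$, and hence the formula for $\log w(n)$.
It also shows that two distinct optimal values would be consecutive.

For $a,b\ge1$, the number $g(a,b)$ has the parity of $a$.
Indeed, $(2^b+a)^a$ has this parity, and for odd $a$ the number $(b+1)^b+ab$ is odd.
So consecutive values of $b$ cannot both be optimal.

Finally, an unambiguous semigroup with $w(n)$ elements is contained in $\bS(G)$ for its collision graph $G$.
By Theorem~\ref{thm:main} and Lemma~\ref{lem:graph}(2), it equals $\bW(n-b,b)$ or its transpose, after renaming the states.
\end{proof}

A UFA whose language meets the bound must have one of these two transition semigroups.
Propositions~\ref{pro:gen}, \ref{pro:genlow}, and~\ref{pro:small} now give the following.

\begin{corollary}
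For large $n$, the minimum number of letters of an $n$-state UFA whose language has syntactic complexity $w(n)$ is $b+7$, where $b$ is the optimal parameter.
With five letters, syntactic complexity $w(n)2^{-O(\sqrt n\log^{3/2}n)}$ can be reached.
\end{corollary}

\section{Upper bound for complete automata}

In a transitive complete semigroup, no matrix can be given an additional one without creating a conflict.
We prove this by arguments of the kind used for maximal rows in the theory of codes (cf.~\cite[Chapter~9]{BPR}).

\begin{lemma}\label{lem:maximal}
Let $S$ be a transitive complete unambiguous semigroup with collision graph $G$.
Then the ones of each $M\in S$ form an inclusion-maximal set of pairwise non-conflicting positions.
\end{lemma}
\begin{proof}
We may adjoin the identity to $S$, as this does not change $G$.
Call $X\subseteq Q$ \emph{immortal} if $XM\neq0$ for all $M\in S$.
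If $X$ is an immortal clique and $M\in S$, then $XM$ is an immortal clique.

Choose $E\in S$ with as many zero rows as possible, and let $Z\neq\emptyset$ be the set of indices of its nonzero rows.
Each nonzero row of $E$ is immortal, since otherwise some $EM$ would have more zero rows.

We claim that $Z$ is independent.
Let $h$ be the largest number of pairwise disjoint immortal sets contained in one row of a matrix of $S$, and let row $s$ of $M_2\in S$ contain $h$ such sets.
Suppose that distinct $x,x'\in Z$ lie in one row of some $M_0\in S$.
Pick a state $v$ in row $x'$ of $E$, and $M_1\in S$ with a one at $(v,s)$.
Then row $x'$ of $EM_1M_2$ contains row $s$ of $M_2$, while row $x$ of $EM_1M_2$ is immortal.
The sum of these two rows is at most a row of the zero-one matrix $M_0EM_1M_2$.
That row therefore contains $h+1$ disjoint immortal sets, a contradiction.

Now suppose that $M'\in\bS(G)$ is obtained from $M\in S$ by adding a one at $(p,q)$.
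By transitivity, some image of a nonzero row of $E$ is an immortal clique $X$ containing $p$.
Also by transitivity, some $M_3\in S$ has a row $q$ that meets $Z$.
Since $M'M_3\in\bS(G)$, the vector
\[
XM'M_3=XMM_3+e_qM_3
\]
is a clique, so its two summands are disjoint sets.
The second one meets $Z$, and so does the first, because $XMM_3E\neq0$.
Thus a clique contains two vertices of $Z$, contradicting the claim.
\end{proof}

We use the theorem of Moon and Moser~\cite{MoMo}: a graph with $v$ vertices has at most $3^{v/3}$ maximal independent sets.

\begin{theorem}\label{thm:complete}
Every transitive complete unambiguous semigroup on $n$ states has at most $3^{n^2/12}(n+1)^{2n\sqrt n}$ elements.
Consequently, for strongly connected complete $n$-state UFAs, both the maximum size of the transition semigroup and the maximum syntactic complexity are $3^{n^2/12+O(n^{3/2}\log n)}$.
\end{theorem}
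\begin{proof}
Let $k=\lfloor\sqrt n\rfloor$, and take a greedy partition of $Q$ in the collision graph.
Let $B$ be the union of its first $k$ parts (of all parts, if there are fewer), and let $A=Q\setminus B$.
A clique in $A$ has at most $n/(k+1)<\sqrt n$ vertices, hence at most $k$.

We first count the possibilities for a matrix $M$ of the semigroup outside $A\times B$.
Within the rows indexed by one part, each column has at most a single one.
So there are at most $(n+1)^{kn}$ possibilities for $B\times Q$.
Each row of the block $A\times A$ is a clique in $A$, so this block also has at most $(n+1)^{kn}$ possibilities.

Fix $M$ outside $A\times B$.
Let $\Gamma$ be the graph whose vertices are the positions in $A\times B$ that conflict with none of the fixed ones, and whose edges are the conflicts between them.
By Lemma~\ref{lem:maximal}, the ones of $M$ in $A\times B$ form a maximal independent set of $\Gamma$.
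As $\Gamma$ has at most $|A||B|\le n^2/4$ vertices, there are at most $3^{n^2/12}$ such sets.
This proves the upper bound, and the lower bound is Proposition~\ref{pro:V}.
\end{proof}

\section{Conclusions}

For all sufficiently large $n$, we have found the largest semigroup of $n\times n$ zero-one matrices, and with it the syntactic complexity of unambiguous automata and the alphabet size needed to reach it.
On the logarithmic scale, unambiguity leaves a quarter of the $n^2$ bits available to a nondeterministic automaton.
Strong connectivity and completeness together reduce this fraction to $(\log3)/12\approx0.132$.

Two questions remain open.
The threshold in Theorem~\ref{thm:main} is effective but large, and below it we have only proved that the maximum lies between $w(n)$ and the bound of Theorem~\ref{thm:all}.
We know of no $n$ for which it exceeds $w(n)$.
In the complete case we have determined the leading term of the exponent, but not whether one of the semigroups $\bV(t,b)$ is a largest one for large $n$.

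\end{document}
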